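# Exact Entanglement Wedge Cross Section after a Global Quench in AdS₃: Symmetry Breaking and a Plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entanglement wedge cross section (EWCS) of two arbitrary intervals throughout a thin-shell Vaidya quench in 2+1 dimensions. It is the minimum of an explicit elementary function of the two points where the cross section may meet the shell. For equal intervals of length $\ell$, earlier calculations place the cross section on the plane of reflection symmetry. We show that for large $\ell$ this curve becomes unstable at a time of order $(\beta/\pi)\log(\ell/\beta)$, and that the minimal cross section then breaks the symmetry. The linear growth acquires a logarithmic correction and stops at $t\simeq\ell/2$. It is followed by a plateau, whose height is at leading order half the peak of the symmetric curve. We obtain both regimes including their constant terms, also for unequal intervals.

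## 1 Introduction

The collapse of a null shell in AdS is the simplest holographic model of thermalization. Extremal surfaces [1] in this geometry show how entanglement entropy grows and saturates after a global quench [2–4]. For two disjoint regions $A$ and $B$ a finer probe is the shortest extremal cross section $\Sigma$ of their entanglement wedge,
$$E_W(A,B)=\frac{\mathrm{area}(\Sigma)}{4G_N}.\tag{1.1}$$
It has been proposed as the dual of the entanglement of purification [5,6], and it computes the reflected entropy through $S_R=2E_W$ [7].

The EWCS in Vaidya backgrounds was considered in [8]. Babaei Velni, Mohammadi Mozaffar and Vahidinia [9] analyzed it for two equal intervals of length $\ell$, taking $\Sigma$ to lie on the plane of reflection symmetry. They found quadratic growth followed by linear growth, which continues until $t\sim\ell$, well after the mutual information has peaked. They left unequal intervals open, and extended the symmetric calculation to higher dimensions in [10]. More recently the Markov gap $S_R-I$ has been studied in Vaidya-AdS₃ for equal intervals on a line [11] and for arcs of a circle [12].

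A different pattern is known for quenches from a boundary state [13–15], where there is no shell to refract the geodesics. There the growth ends in a plateau at half the thermal entropy of the smaller interval [13,15].

In this paper we solve the Vaidya problem in 2+1 dimensions without a symmetry assumption. We obtain three results.

1. For arbitrary intervals and times, $E_W$ is given by eq. (4.3).
2. For equal intervals, the symmetric curve is not the minimal cross section once (4.9) holds. For large intervals this excludes all but a logarithmically short initial part of the linear regime.
3. For large intervals, $E_W$ follows (4.13) and then the plateau (4.15). So the plateau of [13,15] also occurs in the Vaidya quench, and the late growth found in [9] belongs to a non-minimal saddle.

Our method treats the points where a geodesic crosses the shell as variational parameters. This idea comes from the work of Anous, Hartman, Rovai and Sonner on two-point functions and single-interval entropy [16].

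Section 2 fixes the set-up. Section 3 collects the facts about locally AdS₃ geometry that we need. Section 4 derives the exact formula and its scaling regimes, and section 5 discusses the results.

## 2 Set-up

We set the AdS radius and $\beta/2\pi$ to one, so that the final entropy density is $s_{\rm eq}=1/4G_N$. The metric is
$$ds^2=-(u^2-m)\,dv^2+2\,du\,dv+u^2dx^2,\qquad m=\Theta(v).\tag{2.1}$$
It is Poincaré AdS for $v<0$ and BTZ for $v>0$. We call the null line $v=0$, $x=z$ the *generator* $z$ of the shell. A curve crosses the shell *downward* if $v$ decreases and *upward* otherwise.

At boundary time $t$ we take
$$A=[-b',-a],\quad B=[a,b],\qquad a=h/2,\quad b'=a+\ell_A,\quad b=a+\ell_B .$$
The interval $[-b',b]$ has half-width $L=(b+b')/2$ and center $x_0=(b-b')/2$.

For $t\ge L$ the extremal curve of this interval is static. For $0<t<L$ it consists of two *legs* in BTZ joined by a *cap* in AdS [2,3]. The cap is an arc of a semicircle of radius $R$ at Poincaré time $\tau$, and it meets the shell at a distance $y$ from the center. The solution can be written as
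$$y=L-\delta=\frac{\cosh t-\cosh\delta}{\sinh\delta},\qquad \tau=\frac{2\sinh t}{\cosh t+\cosh\delta},\qquad R^2=y^2+\tau^2 .\tag{2.2}$$
The first equation has a unique root $\delta\in(0,t)$, which decreases with $L$. The length of the curve is $2\log[(\sinh^2t+\sinh^2\delta)/(\epsilon\sinh\delta)]$, where $\epsilon$ is the cutoff.

We call this curve $\Gamma_{\rm out}$. It crosses the shell at
$$y_l=-b'+\delta,\qquad y_r=b-\delta .$$
The curve of the gap $[-a,a]$ is $\Gamma_{\rm in}$. It is static for $t>a$. For $t<a$ we denote its parameters by $\bar y,\bar R,\bar\tau$, and we have $y_l<-\bar y<\bar y<y_r$.

We assume that the wedge is connected, since otherwise $E_W=0$. A *cross section* is a spacelike geodesic inside the wedge that meets $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ orthogonally, and $4G_NE_W$ is the least length of a cross section. We orient both $\Gamma$'s from left to right and $\Sigma$ from $\Gamma_{\rm in}$ to $\Gamma_{\rm out}$. Then $\Sigma$ points *outward*, away from the anchoring interval, at both of its feet. The momentum $J=u^2\dot x$ is conserved along geodesics.

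We use two general properties of the wedge.

**(W1)** *Any spacelike geodesic from $\Gamma_{\rm in}$ to $\Gamma_{\rm out}$ stays in the wedge.*

This is the standard barrier argument [17,18]. The complement of the wedge consists of the points causally related to the wedge of the gap or to that of the exterior region. Both sets can be shrunk continuously until they miss the geodesic. For the exterior, push the region to infinity. For the gap, contract it to a point, then move the future cone of that point forward in time and its past cone backward. The sets decrease by wedge nesting, and their null boundaries have non-positive expansion by the null energy condition.

A geodesic that entered one of these sets would, at last contact, touch such a boundary at an interior point. The maximum principle would force it to lie in that boundary up to its endpoints. This is impossible, because the endpoints are outside the shrunken set.

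**(W2)** *A cross section meets the shell only at $y_l<x<y_r$, and for $t<a$ only at $|x|>\bar y$.*

Lines of constant $(x,v)$ are null, so the projection of $\Sigma$ to the $(x,v)$ plane cannot cross those of the $\Gamma$'s. Also, $v$ has no interior maximum along a spacelike geodesic. The projection of $\Sigma$ is therefore confined between the projections of $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$.

## 3 Preliminaries: EWCS for locally AdS₃ backgrounds

### 3.1 Gluing across the shell

We write a vector of the embedding space $\mathbb R^{2,2}$ as $X=(\alpha,F)$, where $\alpha$ is a number and $F(x)$ solves $F'''=mF'$. The inner product is
$$-X\cdot\tilde X=\alpha\tilde\alpha+F\tilde F''+F''\tilde F-F'\tilde F'-mF\tilde F ,\tag{3.1}$$
which does not depend on $x$. The point with coordinates $(v,u,z)$ is
$$\begin{aligned}\text{AdS:}&\quad\alpha=1+uv, & F&=\tfrac u2(x-z)^2-v-\tfrac u2v^2,\\ \text{BTZ:}&\quad\alpha=\cosh v+u\sinh v, & F&=u[\cosh(x-z)-\cosh v]-\sinh v .\end{aligned}\tag{3.2}$$
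Substitution gives $X\cdot X=-1$ and the metric (2.1). We have $\alpha<1$ for $v<0$ and $\alpha>1$ for $v>0$. The generator $z$ is the line $e+u\,n(z)$ with $u>0$. Here $e=(1,0)$, and $n(z)$ has $\alpha=0$ and $(F,F',F'')=(0,0,1)$ at $z$.

Let $g_x$ be the map from the BTZ to the AdS description that keeps $\alpha,F(x),F'(x)$ and replaces $F''(x)$ by $F''(x)-F(x)/2$. By (3.1) it is an isometry. It fixes the generator $x$ and the tangent plane of the shell along it. Refraction conserves the components of a geodesic's tangent along the shell. Hence a geodesic that crosses the generator $x$ becomes straight when $g_x$ is applied to its BTZ part. For $X$ in AdS and $Y$ in BTZ,
$$\partial_x(-X\cdot g_xY)=\tfrac12\,(F_XF_Y'-F_X'F_Y)(x).\tag{3.3}$$

A boundary point with null coordinates $\xi^\pm=x\pm t$ has $F=\frac12\psi^+\psi^-$. In BTZ $\psi=2\sinh\frac{x-\xi}2$, and in AdS $\psi=x-\xi$. The map $g_x$ replaces each $\psi$ by its tangent line at $x$. It therefore acts on $\xi^\pm$, and on the labels of generators, by
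$$\varphi_x(\xi)=x+2\tanh\frac{\xi-x}2 .\tag{3.4}$$
This function increases with both $\xi$ and $x$. The Möbius map $U_{x,z}=\varphi_x\circ\varphi_z^{-1}$ is the flow of $dp/dx=(p-x)^2/4$ from $z$ to $x$. It preserves order, and for $x>z$ it moves points to the right. As a check, the conditions $\varphi_y(L\pm t)=R\pm\tau$ and $R^2=y^2+\tau^2$ reproduce (2.2).

### 3.2 The common perpendicular

Take four boundary points of pure AdS₃ with $p_1^\pm<p_2^\pm<p_3^\pm<p_4^\pm$. Let the complete geodesic $\gamma_{\rm in}$ join points 2 and 3, and let $\gamma_{\rm out}$ join points 1 and 4. For points $P(\lambda)$ and $Q(\mu)$ on them, $-P\cdot Q$ is a sum of the four exponentials $e^{\pm\lambda\pm\mu}$ with positive coefficients. Its only critical point is its minimum. The common perpendicular is thus unique, and minimizing gives its well-known length
$$D=\operatorname{arcsinh}\sqrt{\chi_+}+\operatorname{arcsinh}\sqrt{\chi_-},\qquad \chi_\pm=\frac{(p_2^\pm-p_1^\pm)(p_4^\pm-p_3^\pm)}{(p_3^\pm-p_2^\pm)(p_4^\pm-p_1^\pm)}.\tag{3.5}$$
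This gives the static answers [5]. For $t\le0$ one has $\chi_\pm=\ell_A\ell_B/2hL$. For $t\ge L$ one has $\chi_\pm=\sinh\frac{\ell_A}2\sinh\frac{\ell_B}2/(\sinh a\sinh L)$.

### 3.3 Sign rules

To an oriented spacelike geodesic $X$ with unit tangent $\dot X$ we attach the function
$$\omega(x)=F_XF_{\dot X}'-F_X'F_{\dot X}=\det\big(X,\dot X,e,n(x)\big).\tag{3.6}$$
It is the same at all points of the geodesic. From (3.2), $\omega''=J+m\omega$, and at a crossing of the shell $\omega=0$ and $\omega'=u\dot v$. The map $g_x$ preserves $\omega(x)$ and $\omega'(x)$. It also preserves the sign of $\omega$ on every generator, once that generator is relabelled by $\varphi_x$.

For the cap of $\Gamma_{\rm out}$, $\omega=(x-y_l)(x-y_r)/2R$. For the static $\Gamma_{\rm in}$, $\omega\propto\cosh t\cosh x-\cosh a>0$.

Below, $\gamma_{\rm in}$ and $\gamma_{\rm out}$ are images under the maps $g$ of the complete semicircles of the caps, or of the static $\Gamma_{\rm in}$. Their common perpendicular is $\Sigma$. All three curves have $\alpha>0$.

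**(R1)** *Let the generator $z$ pass through a point $Y$ of $\gamma_{\rm in}$ or $\gamma_{\rm out}$. Then $\omega_\Sigma(z)$ is positive if the foot of $\Sigma$ on that curve is to the right of $Y$, and negative if it is to the left.*

Let $Q$ be the foot and write $Y=Q\cosh s+\dot\gamma\sinh s$. Replacing $e$ by $Y$ in (3.6) gives $\omega_\Sigma(z)=\sinh s\,\det(Q,\dot\Sigma,\dot\gamma,n)$. Up to sign, the determinant is the product of the null vector $n$ with the unit timelike normal to $\gamma$ and $\Sigma$. Both vectors are tangent to AdS at $Y$, so it never vanishes. Its sign is fixed by the example of the vertical normal at the tip of a cap, for which $\omega\propto x_0-x$.

**(R2)** *If $\omega_{\rm in}(x)>0>\omega_{\rm out}(x)$ and $\omega_\Sigma(x)=0$, then $\Sigma$ meets the generator $x$ between its feet.*

Interpolate from $\gamma_{\rm in}$ to $\gamma_{\rm out}$ by spacelike geodesics orthogonal to $\Sigma$. One of them, $\gamma$, has $\omega_\gamma(x)=0$. Let $X$ be its intersection with $\Sigma$. By (3.6), the plane spanned by $e$ and $n(x)$ contains nonzero vectors $Y=c_1X+c_2\dot\Sigma$ and $\tilde Y=c_3X+c_4\dot\gamma$. On this plane $Y\cdot\tilde Y=-\alpha\tilde\alpha$. Hence $c_1^2\ge c_2^2$, $c_3^2\ge c_4^2$ and
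$$(c_1^2-c_2^2)(c_3^2-c_4^2)=c_1^2c_3^2 ,$$
which forces $c_2=c_4=0$. Since $\alpha>0$, we get $X=e+u\,n(x)$. Finally, the tip $O$ of $\gamma_{\rm out}$ has $\alpha_O<1$ and $F_O>0$, while $-X\cdot O=\alpha_O+uF_O(x)>1$. So $u>0$.

**(R3)** *A geodesic normal to $\Gamma_{\rm in}$ or $\Gamma_{\rm out}$ and pointing outward has $J>0$ on the right half of the curve and $J<0$ on the left half. The same holds for any semicircle at constant Poincaré time.*

The outward normal is a positive combination of two parallel-transported outward null normals $k_i$. Since $\partial_x$ is a Killing vector, $f_i=k_i\cdot\partial_x$ obeys $\ddot f_i=f_i$ on each piece, and it is continuous at the shell. It is positive near the right boundary endpoint. On a semicircle or a static curve it is odd about the tip, so it is positive on the right half. On the right leg it is then positive at both ends, and hence throughout.

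**(R4)** *On the AdS side, the linear function $H(X)=2F(x_0)-y^2F''$ vanishes on the semicircle of $\Gamma_{\rm out}$. It is negative on the generator $z$ exactly when $y_l<z<y_r$. It is negative at boundary points with $|\xi^\pm-x_0\mp\tau|<R$.*

Indeed $H=u[(z-x_0)^2-y^2]$ on a generator, and $H=(\xi^+-x_0)(\xi^--x_0)-y^2$ at a boundary point.

## 4 EWCS in Vaidya backgrounds

### 4.1 Analytic treatment

Let $0<t<L$. We leave out the instant $t=a$, at which the two cases below have the same limit. Set $x_*=\bar y$ for $t<a$. For $t>a$ let $x_*$ be the point of $[y_l,y_r]$ closest to $0$. On the triangle
$$\mathcal T_r:\qquad x_*\le x_1\le x_2\le y_r\tag{4.1}$$
define
$$\begin{aligned}p_1^\pm&=x_0-R\pm\tau,\qquad p_4^\pm=x_0+R\pm\tau,\qquad p_3^\pm=U_{y_r,x_2}\,\varphi_{x_1}(a\pm t),\\ p_2^\pm&=\begin{cases}U_{y_r,x_2}\,\varphi_{x_1}(-a\pm t),&t>a,\\ U_{y_r,x_2}U_{x_1,\bar y}(-\bar R\pm\bar\tau),&t<a.\end{cases}\end{aligned}\tag{4.2}$$
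Let $D(x_1,x_2)$ be (3.5) evaluated at these points. Define $\mathcal T_l$ and the function $D$ on it by reflection, which exchanges $\ell_A$ and $\ell_B$. We will show that
$$\boxed{\,E_W(t)=\frac1{4G_N}\,\min_{\mathcal T_l\cup\mathcal T_r}D(x_1,x_2)\,}\tag{4.3}$$

The points (4.2) describe a curve that enters the AdS region at $x_1$ and leaves it at $x_2$. On the edge $x_2=y_r$ the curve ends on the cap of $\Gamma_{\rm out}$. For $t<a$, on the edge $x_1=\bar y$ it starts on the cap of $\Gamma_{\rm in}$. On the diagonal, where $D$ is constant, it stays in BTZ. As $t\to L$ the triangles shrink to a point and (4.3) becomes the thermal result.

The points are ordered as (3.5) requires. The flows preserve $p_2<p_3$, and the monotonicity of $\varphi$ and $U$ gives
$$p_1^\pm=\varphi_{y_l}(-b'\pm t)<\varphi_{y_l}(-a\pm t)\le p_2^\pm<p_3^\pm\le\varphi_{y_r}(a\pm t)<\varphi_{y_r}(b\pm t)=p_4^\pm .\tag{4.4}$$

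#### Lower bound

Take any cross section. After a reflection we may assume $J\ge0$. By (R3) both feet lie on the right halves of the $\Gamma$'s, and $x$ does not decrease along $\Sigma$. Since $\ddot\alpha=\alpha>0$, also across the shell, $\Sigma$ has at most one downward crossing $x_1$, followed by at most one upward crossing $x_2$.

Put $x_1=\bar y$ if $\Sigma$ starts on a cap and $x_2=y_r$ if it ends on one. Put $x_1=x_2=y_r$ if it stays in BTZ. By (W2), $(x_1,x_2)\in\mathcal T_r$. After straightening, $\Sigma$ is the common perpendicular of the geodesics with endpoints (4.2), so its length is $D(x_1,x_2)$. This proves "$\ge$" in (4.3).

#### The minimum is attained by a cross section

Let $(x_1,x_2)$ be a global minimum of $D$, say in $\mathcal T_r$. We apply $U_{x_2,y_r}$ to (4.2). Then $\gamma_{\rm in}$ is the image under $g_{x_1}$ of the static $\Gamma_{\rm in}$ or of its extended right leg. Likewise $\gamma_{\rm out}$ is the image under $g_{x_2}$ of the extended right leg of $\Gamma_{\rm out}$.

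Let $P,Q$ be the feet of the common perpendicular $\Sigma$, and write $\omega=\omega_\Sigma$. Because the feet are stationary, (3.3) gives
$$\partial_{x_1}D=-\tfrac12\omega(x_1),\qquad\partial_{x_2}D=\tfrac12\omega(x_2).\tag{4.5}$$
By (W1) it suffices to show that $P$ and $Q$ lie on the physical pieces of the curves and that $\Sigma$ crosses the shell as assumed. A straight segment between two points of one coordinate patch stays in that patch.

Suppose first that $x_1<x_2<y_r$, so that $\omega(x_2)=0$. We have $\omega_{\rm out}(x_2)<0$ because $\varphi_{y_r}(x_2)\in(y_l,y_r)$. We also have $\omega_{\rm in}(x_2)>0$. This is automatic for $t>a$, and for $t<a$ it follows from $\varphi_{x_1}(\bar y)<x_2$. By (R2), $\Sigma$ meets the generator $x_2$.

To find the direction of this crossing, hold the feet fixed in their original descriptions and vary $x_2$. Then $c=-P\cdot Q$ has a local minimum, and (3.3) gives
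$$0\le2c''=\omega'(x_2)\sinh D+\tfrac12F_P(x_2)F_Q(x_2).$$
Along $\Sigma$, $F(x_2)$ solves $\ddot F=F$ and vanishes at the crossing, with slope $-\dot v$. If it vanished identically we would have $c''=0$ and $2c'''=J\sinh D\neq0$, which is not a minimum. So $F_PF_Q<0$, hence $\omega'(x_2)>0$ and the crossing is upward. In the same way, $\Sigma$ crosses the generator $x_1$ downward whenever $x_*<x_1<x_2$.

There are now five cases.

**(i) $x_*<x_1<x_2<y_r$.** Here $\omega=\frac J2(x-x_1)(x-x_2)$ with $J>0$. The right leg of $\Gamma_{\rm out}$ begins on the generator $\varphi_{x_2}(y_r)>x_2$. For $t<a$, that of $\Gamma_{\rm in}$ begins on $\varphi_{x_1}(\bar y)<x_1$. Since $\omega>0$ on both, (R1) makes both feet physical.

**(ii) $x_*<x_1<x_2=y_r$.** We first show that $J>0$. For $t>a$, $J\le0$ would give $x_1\le0$ by (R3), whereas $x_1>x_*\ge0$. For $t<a$, the downward crossing gives $F_P(x_1)<0$. A point of $\gamma_{\rm in}$ to the left of the leg is a positive combination of the leg's initial point and the left endpoint, and both have $F(x_1)\ge0$. So $P$ is on the leg, and (R3) gives $J>0$.

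Then $\omega$ is convex and decreasing at its zero $x_1$, so $\omega(y_l)>0$. Minimality gives $\omega(y_r)\le0$. By (R1), $Q$ is on the cap.

**(iii) $x_*=x_1<x_2<y_r$.** Minimality gives $\omega(x_*)\le0$. If $t<a$ or $x_*=0$, then $\gamma_{\rm in}$ is a semicircle at constant Poincaré time centered at $0$. Since $\Sigma$ reaches $x_2>0$, (R3) shows that $J>0$ and that $P$ is on the right half. For $t<a$, (R1) then puts $P$ on the cap and $Q$ on the leg, as required.

For $t>a$ this case cannot occur. We have $\alpha_P>1$, so $\Sigma$ crosses downward at some $x_e$ before reaching $x_2$. It is enough to show $x_*<x_e<x_2$, which implies $\omega(x_*)>0$. For $x_*=0$ this follows from the previous paragraph.

Otherwise $0<x_*=y_l<t-a$. The convex function $F_P$ is then negative at $y_l$ and at $x_e$, and positive at $x_2$, so $x_e<x_2$. By (4.4) and (R4), $H<0$ both at $P$ and at the upward crossing. Hence $H<0$ in between, and $x_e>y_l$.

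**(iv) $x_*=x_1<x_2=y_r$.** This corner represents the same configuration as the corresponding corner of $\mathcal T_l$, so we may vary into either triangle. For $t<a$, (4.5) gives $\omega(\bar y),\omega(y_r)\le0\le\omega(-\bar y),\omega(y_l)$, and both feet are on the caps.

For $t>a$ and $y_l<0$, the variable $x_1$ can move both ways, so $\Sigma$ crosses downward at $0$. Also $\omega(y_r)\le0\le\omega(y_l)$, so $Q$ is on the cap. If instead $x_*=y_l$, the corner is the diagonal of the degenerate triangle $\mathcal T_l$, which is covered by the mirror image of (v).

**(v) $x_1=x_2$.** The whole diagonal is minimal, and we use the BTZ description. By (4.5), $\omega\ge0$ on $[x_*,y_r]$. (If $x_*=y_r$, vary $x_1$ into $\mathcal T_l$.) By (R1) and (R3), both feet are physical points on the right halves, and $J>0$.

Suppose that $\Sigma$ dipped below the shell between generators $x_e<x_f$, so that $\omega<0$ between them. We show that this interval would lie inside $[x_*,y_r]$, which is a contradiction.

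- Since $x$ increases along $\Sigma$, we have $x_e>0$, and $x_e>\bar y$ if $t<a$.
- After applying $g_{y_r}$ we have $H(P)<0=H(Q)$, so $x_f<y_r$.
- If $x_*=y_l$, apply $g_{y_l}$ instead. Again $H(P)<0$. The point $Q$ is a positive combination of the two ends of its leg, and (R4) gives $H<0$ at both. So $x_e>y_l$.

This completes the derivation of (4.3).

### 4.2 Regimes in the growth of EWCS

#### Early growth and symmetry breaking

Let $\ell_A=\ell_B=\ell$ and $a<t<L$. The two edges on which $\Sigma$ ends on the cap join into one family, labelled by $x=x_1\in[-y,y]$. On it, (3.5) reduces to $D(x)=\frac12[d(x)+d(-x)]$, where $\cosh d=N(x)/M$, $M=4R\sinh a$ and
$$N(x)=[R^2-(x-\tau)^2][\cosh(t-x)+\cosh a]-4(x-\tau)\sinh(t-x)-4[\cosh(t-x)-\cosh a].$$
Write $C=\cosh t$, $S=\sinh t$ and $K=C-\cosh a$. The point $x=0$ is the symmetric curve of [9], and its length is
$$\cosh D_{\rm sym}=\frac{y^2(C+\cosh a)+4\tau S-4K}{4R\sinh a}.\tag{4.6}$$
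For $L\to\infty$ at fixed $t$ this gives $e^{D_{\rm sym}}\simeq L(C+\cosh a)/(2\sinh a)$. At small $a$ we recover the increments $t^2/4$ and $t-\log4$ found in [9].

At $x=0$ we have $N'=-y^2S-2\tau K$ and $N''=y^2C+2K$. Differentiating $d$ twice gives the exact criterion
$$D''(0)<0\iff N\,(N'^2-NN'')+M^2N''>0,\tag{4.7}$$
where
$$N'^2-NN''=-y^4(1+C\cosh a)+y^2(2K^2-4\tau S\cosh a)+4K\big[(\tau^2+2)K-2\tau S\big].\tag{4.8}$$
Whenever (4.7) holds, (4.3) shows that a strictly shorter cross section exists. It is not symmetric, so the minimizers come in mirror pairs.

A simple sufficient condition is
$$\cosh t\ \ge\ \big(7+\tfrac12L^2\big)\cosh a .\tag{4.9}$$
To see this, put $z=C/\cosh a$, so that $y^2\le2(z-7)$, and use $\tau<2$ and $S<C$. The last term of (4.8) is at least $4K(K-4\cosh a)>0$. The first two terms together are at least
$$y^2\cosh^2\!a\,\big[2(z-1)^2-8z-y^2(1+z)\big]\ge16\,y^2\cosh^2\!a>0 .$$

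For large $L$ this threshold is sharp. Fix $a$ and $\eta>0$, and let $t\le2\log L+\log\cosh a-\eta$. Then $y\simeq L$, and (4.8) is at most $-c\,y^4C$ for some $c>0$ depending on $\eta$. Since $N\ge(y^2-4)C$ and $M^2N''=O(y^4C)$, we get $D''(0)>0$. Restoring units, the symmetric curve loses stability at
$$t_*=\frac\beta\pi\log\frac{2\pi L}\beta+\frac\beta{2\pi}\log\cosh\frac{\pi h}\beta+o(\beta).\tag{4.10}$$

The effect is present at moderate sizes too. In the example $\ell=4.5$, $h=1$ of [9], the wedge stays connected until $t\approx3.8$. At $t=3.5$, eq. (2.2) gives $\delta\approx2.16$ and $y\approx2.84$. Then (4.8) is about $2.7\times10^3>0$, so the symmetric curve is already unstable.

#### Linear growth

Now let $\ell_A\ge\ell_B>t$ tend to infinity in fixed proportion to a scale $\Lambda$, with $h$ fixed. From (2.2),
$$\delta=t-\log y+o(1),\qquad y=L-t+O(\log\Lambda),\qquad R=y+o(1),\qquad x_*=0 .$$
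The mutual information is
$$I=2s_{\rm eq}\big[\min(t,\ell_A/2)+\min(t,\ell_B/2)-t\big]+O(\log\Lambda),$$
which is positive, so the wedge is connected.

In the cross ratio (3.5) we may replace $p_j-p_i$ by the Wronskian $W_{ij}$ of the functions $\psi_i,\psi_j$ of section 3.1. Each $\psi$ is continued across the shell with continuous value and slope, and we normalize $\psi_1=x-p_1$ on the cap. Put
$$\Delta=x_2-x_1,\qquad Z=y_r-x_2,\qquad\theta=x_1+a\mp t,\qquad\kappa=y+R\mp\tau .$$
On $\mathcal T_r$ we find exactly
$$\begin{aligned}W_{23}&=2\sinh a,\qquad W_{14}=2R\cosh\tfrac{\delta\pm t}2,\\ W_{34}&=2\sinh\tfrac{\ell_B-\Delta}2+\Delta\cosh\tfrac{x_1-a\mp t}2\cosh\tfrac{b\pm t-x_2}2,\\ W_{12}&=\kappa\cosh\tfrac{\theta+Z}2-2\sinh\tfrac{\theta+Z}2+\Delta\cosh\tfrac\theta2\big(\tfrac\kappa2\sinh\tfrac Z2-\cosh\tfrac Z2\big).\end{aligned}\tag{4.11}$$

For $\kappa\ge2$ the last bracket is at least $-e^{-Z/2}$. Hence
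$$W_{12}\ge(\kappa-2-\Delta)\cosh\tfrac{\theta+Z}2 .$$
When $Z=0$ or $\Delta=0$, the same expression with $+2$ in place of $-2$ is an upper bound. Here $\kappa=2y+O(1)$, while $2y-\Delta\ge-y_l$ and $\ell_B-\Delta\ge\delta-a$ are of order $\Lambda$. Keeping either term of $W_{34}$ gives
$$W_{34}^+W_{34}^-\ge\max\Big\{\tfrac14\Delta^2\cosh^2t,\ 4\sinh^2\tfrac{\ell_B-\Delta}2\Big\}.$$
We combine these bounds with $e^D\ge4\sqrt{\chi_+\chi_-}$. Uniformly on $\mathcal T_r$,
$$e^D\ge(1-o(1))\,\frac{2y-\Delta}{y\sinh a}\,\big(1+e^{y_r-\Delta-t}\big)^{1/2}\max\Big\{\frac{\Delta e^t}4,\ e^{(\ell_B-\Delta)/2}\Big\}.\tag{4.12}$$

Let $t<\ell_B/2$, so that $y_r-t\simeq\ell_B-2t$ is of order $\Lambda$. The right side of (4.12) is much larger than $\Lambda e^t$ in two ranges. For $\Delta\le1$ this is due to the factor $e^{\ell_B/2}$. For $1\le\Delta\le y_r-t-\sqrt\Lambda$ it is due to the square root.

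In the remaining range $y_r-t-\sqrt\Lambda\le\Delta\le y_r$, the concave function $\Delta(2y-\Delta)$ is smallest at an end. Its two end values are asymptotic to $\ell_A(\ell_B-2t)$ and $(\ell_A-t)(\ell_B-t)$, and the first is smaller. Exchanging $\ell_A$ and $\ell_B$ shows that $\mathcal T_l$ gives nothing lower.

The bound is attained at $Z=0$, $x_1=t-\sqrt\Lambda$. There both $\chi_\pm$ are large, and each estimate above is an asymptotic equality. We conclude that
$$\boxed{\,4G_NE_W=t+\log\frac{\ell_A(\ell_B-2t)}{4(L-t)\sinh(h/2)}+o(1),\qquad t<\frac{\ell_B}2\,}\tag{4.13}$$
For equal intervals, (4.6) gives instead $D_{\rm sym}=t+\log[(\ell-t)/4\sinh(h/2)]+o(1)$. The true length is smaller by $\log[(\ell-t)^2/\ell(\ell-2t)]$, which diverges as $t\to\ell/2$.

#### Plateau

Now let $\ell_B/2<t<\ell_B$. If $\Delta\ge1/\Lambda$, then (4.12) gives $D\ge t-O(\log\Lambda)$. If $\Delta<1/\Lambda$, we drop the second term of $W_{34}$ and use $\theta+Z=y_r-\Delta+a\mp t$. Each $\chi_\pm$ is then at least $1-o(1)$ times its value on the diagonal. By (4.11) these values are
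$$\chi_-\simeq\frac{e^{b}}{2\sinh a},\qquad\chi_+\simeq\frac{e^{-a}}{2\sinh a}.\tag{4.14}$$
They give $e^D\simeq e^{b/2}/\sinh(a/2)$, which is exponentially smaller than $e^t$.

For equal intervals $\mathcal T_l$ gives the same minimum. For $\ell_A>\ell_B$, the mirror image of (4.12) gives $D\ge\min(t,\ell_A/2)-O(1)$ on $\mathcal T_l$, which is larger. Therefore
$$\boxed{\,4G_NE_W=\frac{\ell_B}2+\log\frac{2}{1-e^{-h/2}}+o(1),\qquad\frac{\ell_B}2<t<\ell_B\,}\tag{4.15}$$
The minimizer cannot cross the shell twice here, since that would require $\Delta<1/\Lambda$ to hold together with the estimates above; we do not need this, and use only the value (4.15). For equal intervals, (4.13) and (4.15) cover every fixed ratio $t/\ell\in(0,1)$ other than $1/2$. The later drop to zero or to the thermal value is described by the exact formula (4.3), together with the condition that the wedge be connected.

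## 5 Conclusions and Discussions

We have computed the EWCS of two intervals in thin-shell Vaidya-AdS₃ without assuming a symmetry or a large-size limit. The main consequences are as follows.

- The search over all extremal cross sections reduces to the two-variable minimum (4.3). This answers, for the thin shell in 2+1 dimensions, the question about unequal intervals raised in [9].

- For large equal intervals the symmetric curve is unstable from the time (4.10) until $t=L$. This time grows only logarithmically with the interval size. The slope $s_{\rm eq}$ found in [9] survives until $t\simeq\ell/2$, but it is carried by an asymmetric pair of curves.

- At leading order, $E_W=s_{\rm eq}\min(t,\ell/2)$ for equal intervals and $t<\ell$. The EWCS thus stops growing when the mutual information peaks, contrary to the conclusion drawn in [9] from the symmetric curve. Its height agrees at this order with the boundary-state plateau of [13,15]. For $\ell/2<t<\ell$ the Markov gap is $s_{\rm eq}(2t-\ell)$, half of what the symmetric curve gives.

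Some questions remain open. Equation (4.10) is a threshold of local stability, and we have not excluded a first-order jump to an asymmetric curve before it. We have not decided whether a curve that crosses the shell twice ever gives the minimum, although (4.3) allows for it. For unequal intervals we have evaluated the large-size limit only for $t<\ell_B$.

Our derivation relies on both sides of the shell being locally AdS₃, so it does not cover thick shells or the higher-dimensional results of [9,10]. It would also be interesting to derive (4.3) from the boundary theory with the monodromy method of [16].
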